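# Short Proofs for Online Minimization with Dual Predictions

Claude

*Autonomous unpublished manuscript*

## Abstract

Coester, Tudose and Turoczy showed that predictions of an optimal dual solution are useful, stable and learnable for online laminar set cover and for metrical task systems. We give a short, self-contained proof of their laminar set cover theorem. Its combinatorial content reduces to one observation: a nonnegative vector that can pay for each set of a laminar family separately can pay for all the maximal sets at once. Stability follows by running a greedy algorithm in different orders, and their end-to-end guarantee follows from a single training sample. We also reprove their theorem on metrical task systems. The only outside result used in either proof is Hoeffding's inequality.

## 1 Introduction

An online algorithm commits to decisions while its input is still arriving, and it is traditionally compared with the offline optimum on the worst possible input. When similar inputs recur, this ignores what can be learned from the past. Learning-augmented algorithms [LV21, PSK18] receive a prediction together with the input, and their guarantees depend on its error.

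**Why Predict the Dual?** Coester, Tudose and Turoczy [CTT26] proposed predicting an optimal solution of the dual linear program. They ask for three properties:

1. **Usefulness:** an accurate prediction leads to low cost.
2. **Stability:** similar instances have similar correct predictions.
3. **Learnability:** polynomially many samples suffice to find a nearly best prediction.

They establish all three for two problems. The purpose of this paper is to simplify the proofs.

**Laminar Set Cover.** Arriving elements must be covered by sets from a family in which any two sets are nested or disjoint. This includes ski rental and, up to a constant factor, the parking permit problem [Mey05]. It is the setting of the first main theorem of [CTT26], and of most of our simplifications.

**Metrical Task Systems (MTS).** A server moves through a metric space and pays for both movement and service [BLS92]. Here the proofs of usefulness and stability in [CTT26] are already short, and our change concerns learnability.

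### 1.1 Our Results

**Notation.** We write $\mathrm{ALG}$ and $\mathrm{OPT}$ for the online and optimal offline costs, and $\eta$ for the prediction error, defined in Sections 2 and 3. In laminar set cover, $n$ is the number of elements, and $\beta$ is the largest cost of covering a single element optimally. For a random request set $X$ with indicator vector $\sigma$, put $p_e=\Pr[e\in X]$ and $\operatorname{Var}(\sigma)=\sum_e p_e(1-p_e)$.

The following are Theorems 1.1 and 1.2 of [CTT26]. The dependence on $\beta$, which their informal statement suppresses, is made explicit.

**Theorem 1.1.** *Let $A$ be an $\mathcal R$-competitive online algorithm for a class of laminar set cover instances.*

* **(a) Usefulness.** *For every constant $\epsilon>0$, some algorithm with a dual prediction satisfies $\mathbb E[\mathrm{ALG}]\le(1+\epsilon)\mathrm{OPT}+O(\mathcal R\eta/\epsilon)$.*
* **(b) Stability.** *Any request sets $X,X'$ have optimal duals at $\ell_1$-distance at most $\beta|X\Delta X'|$. There is also a single choice of optimal duals $y(X)$ such that $\|y(X)-y(X')\|_1\le2\beta|X\Delta X'|$ for all $X,X'$.*
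* **(c) Learnability.** *From $O((n\beta/\epsilon)^2\log(n/\delta))$ samples one can compute a prediction that, with probability at least $1-\delta$, has expected $\ell_1$ error within $\epsilon$ of the best possible.*
* **(d) Culmination.** *From one sample one can compute a dual prediction that gives $\mathbb E[\mathrm{ALG}]\le\mathbb E[\mathrm{OPT}]+\mathcal R\beta\operatorname{Var}(\sigma)$, where the expectation includes the sample.*

**Theorem 1.2.** *Dual predictions for MTS have the following properties.*

* **(a) Usefulness.** *Some algorithm satisfies $\mathrm{ALG}\le\mathrm{OPT}+\eta$.*
* **(b) Stability.** *If the prediction is exact for cost functions $\hat c_t$ and the true ones are $c_t$, then $\eta\le\sum_t\|c_t-\hat c_t\|_{\rm sp}$.*
* **(c) Learnability.** *Empirical risk minimization has polynomial sample complexity.*

Usefulness and stability are proved in Sections 2 and 3, and the remaining parts in Appendices B and C. The table shows what has been replaced.

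| Part | Proof in [CTT26] | Proof here |
|---|---|---|
| 1.1(a) | strong duality, and complementary slackness with an integral primal optimum | Lemma 2.1, applied to two vectors |
| 1.1(b) | induction on the tree of sets, then charging along a root-to-leaf path | change the order of a greedy algorithm |
| 1.1(c) | an imported pseudo-dimension bound and a uniform convergence theorem | Hoeffding's inequality for a median |
| 1.1(d) | combine (a), (b) and (c), using $O(n\log n)$ samples | predict the dual of one sample; (b) and (c) are not used |
| 1.2(c) | the Goldberg–Jerrum VC-dimension bound and a uniform convergence theorem | round to a grid |

**A Correction.** The detailed form of part (c) in [CTT26, Theorem B.1] states a sample bound of $O((\beta/\epsilon)^2(n\log n+\log(1/\delta)))$. Its proof takes the loss to be at most $\beta$, whereas the loss can be as large as $n\beta$. Appendix A shows that no learner achieves the stated bound. With the range corrected, their argument gives $O((n\beta/\epsilon)^2(n\log n+\log(1/\delta)))$, which our part (c) improves. Their claim of polynomial sample complexity is unaffected.

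### 1.2 Related Work

**Dual Predictions.** To our knowledge, [CTT26] contains the only earlier proof of Theorem 1.1. Algorithms 1 and 3 below are theirs. So are the division of the cost into two types and the use of disjointness of maximal saturated sets. We observe that this disjointness also drives the rest of the proof.

**Laminar Set Cover.** Algorithm 2 is Edmonds' polymatroid greedy algorithm [Edm70], and its outputs are the marginal vectors of Shapley [Sha71]. That such cost shares decrease as players are added is a standard idea in cost sharing [Spr90, MS01]. Buying a solution for a sampled instance and completing it later is the idea behind boosted sampling [GPRS04]; see [GKL23] for online set cover with samples.

Learning duals under $\ell_1$ loss was studied in [DILMV21], and [CTT26] also use the coordinatewise median. For this loss, Khodak et al. [KBTV22] apply online gradient descent, whose sample bound has $\log(1/\delta)$ in place of our $\log(n/\delta)$. We analyze the median because it takes only a few lines from first principles.

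**Metrical Task Systems.** Section 3 condenses the arguments of [CTT26], and we claim no new idea there. The discretization in Appendix C is a textbook technique [SB14]. Li, Li and He [LLH26] recently obtained a round-by-round sample bound of the same shape for a different loss on MTS value predictions.

## 2 Laminar Set Cover

Let $\mathcal S$ be a laminar family covering a ground set $\mathcal U$ of size $n$, with costs $c_S\ge0$. The elements of a request set $X\subseteq\mathcal U$ arrive one at a time, and each must be covered on arrival. Let $\mathrm{OPT}(X)$ be the least cost of covering $X$, and put $\beta_e=\min_{S\ni e}c_S$, so that $\beta=\max_e\beta_e$. We take $\mathcal R\ge1$. As is implicit in [CTT26], the class on which $A$ is competitive is closed under deleting requests.

For $v\in\mathbb R^{\mathcal U}$, write $v(S)=\sum_{e\in S}v_e$, and let $v^+$ be its coordinatewise positive part. The dual program for $X$ is

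$$
\max\ \|y\|_1\quad\text{s.t.}\quad y(S)\le c_S\ \ (S\in\mathcal S),\qquad y\ge0,\qquad y_e=0\ \ (e\notin X).
$$

A set is *tight* if $y(S)=c_S$. Every feasible $y$ satisfies $y_e\le\beta_e$. Summing its constraints over a cover also gives $\|y\|_1\le\mathrm{OPT}(X)$. The error $\eta$ of a prediction $\hat y\in\mathbb R^{\mathcal U}$ is its $\ell_1$-distance to the nearest optimal dual.

Say that $v$ *pays for* $S$ if $v(S)\ge c_S$. The next lemma is the only use of laminarity in the proof of Theorem 1.1.

**Lemma 2.1.** *If $v\ge0$ pays for each set of $\mathcal F\subseteq\mathcal S$, then the maximal sets of $\mathcal F$ have total cost at most $\|v\|_1$. In particular, $\mathrm{OPT}(Z)\le\|v\|_1$ whenever $\mathcal F$ covers $Z$.*

*Proof.* The maximal sets are pairwise disjoint and have the same union as $\mathcal F$. Sum $c_S\le v(S)$ over them. ∎

**Lemma 2.2.** *A feasible dual $y$ is optimal if and only if every element of $X$ lies in a tight set. In that case $\|y\|_1=\mathrm{OPT}(X)$.*

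*Proof.* If some $e\in X$ lies in no tight set, then $y_e$ can be increased. Otherwise Lemma 2.1 gives $\|y\|_1\ge\mathrm{OPT}(X)$, which no feasible dual exceeds. ∎

In particular, the integral and fractional optima coincide.

### 2.1 Algorithm with Dual Predictions

> **Algorithm 1** (prediction $\hat y$, parameter $\alpha\in(0,1]$).
> Let $\mathcal F=\{S\in\mathcal S:\hat y(S)\ge\alpha c_S\}$. On request $e$:
>
> * *Type 1.* If a set of $\mathcal F$ contains $e$, buy the maximal such set, unless it is already owned.
> * *Type 2.* Otherwise, pass $e$ to $A$ and copy its purchases.

The requests passed to $A$ do not depend on its random choices. The algorithm $A$ may be integral or fractional, and Algorithm 1 is integral whenever $A$ is. The separate rounding lemma of [CTT26] is therefore not needed for Theorem 1.1.

**Theorem 2.3.** *For $\alpha<1$ and every optimal dual $y^*$, Algorithm 1 satisfies*

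$$
\mathbb E[\mathrm{ALG}]\le\frac{\mathrm{OPT}+\|(\hat y-y^*)^+\|_1}{\alpha}+\frac{\mathcal R\,\|(y^*-\hat y)^+\|_1}{1-\alpha}.
$$

*Proof.* The vector $\hat y^+/\alpha$ pays for each set of $\mathcal F$, and $\hat y^+\le y^*+(\hat y-y^*)^+$. By Lemma 2.1, the first term bounds the Type 1 cost.

Let $Z$ be the set of requests passed to $A$. By Lemma 2.2, each $e\in Z$ lies in a set $S$ with $y^*(S)=c_S$. Since $S\notin\mathcal F$, we have $(y^*-\hat y)(S)\ge(1-\alpha)c_S$. Thus $(y^*-\hat y)^+/(1-\alpha)$ pays for $S$. By Lemma 2.1, the second term bounds $\mathcal R\cdot\mathrm{OPT}(Z)$, and hence the expected Type 2 cost. ∎

With $\alpha=1/(1+\epsilon)$, the bound is at most $(1+\epsilon)\mathrm{OPT}+(1+\epsilon)\max\{1,\mathcal R/\epsilon\}\,\eta$. This proves Theorem 1.1(a).

### 2.2 Stability of Optimal Dual Solutions

> **Algorithm 2** (request set $X$, any order of $\mathcal U$).
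> Start from $y=0$. For each $e\in X$ in order, set $y_e\leftarrow\min_{S\ni e}\,(c_S-y(S))$.

Each step preserves feasibility and leaves $e$ in a tight set, which stays tight. By Lemma 2.2, the output $y(X)$ is optimal *whatever the order*. Both forms of stability come from this freedom.

**Theorem 2.4.** *Let $X,X'\subseteq\mathcal U$ and $b=\sum_{e\in X\Delta X'}\beta_e$.*

1. *For an order that begins with $X\cap X'$, we have $\|y(X)-y(X')\|_1\le b$.*
2. *For every order, we have $\|y(X)-y(X')\|_1\le2b$.*

*Proof.* (1) The two runs agree on $X\cap X'$, and all other nonzero coordinates lie in $X\Delta X'$. Such a coordinate $e$ is zero in one vector and at most $\beta_e$ in the other.

(2) After processing a set $P$ in any order, the algorithm holds a vector of norm $\mathrm{OPT}(P)$. If $f$ comes next, it therefore receives $\mathrm{OPT}(P\cup\{f\})-\mathrm{OPT}(P)$, a value that depends only on $P$ and $f$. This value cannot increase when $P$ grows to a set $P'\not\ni f$. Indeed, process $P$ first and then $P'\setminus P$: during the second stage, the slacks $c_S-y(S)$ only shrink.

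Now add one element $e$ to $X$. The old elements keep all their predecessors, so none of their coordinates increases. Coordinate $e$ increases by at most $\beta_e$. The sum of all coordinates is the optimal cost and does not decrease, so the old coordinates lose at most $\beta_e$ in total. Hence the vector moves by at most $2\beta_e$. To finish, pass from $X$ to $X'$ by single insertions and deletions. ∎

This proves Theorem 1.1(b).

*Remark.* Part (2) also covers the particular dual of [CTT26, Theorem 2.7]. Their algorithm visits the leaves of the inclusion tree in a fixed order and divides the available slack equally among the requested elements of each leaf. Algorithm 2, run leaf by leaf, gives all of this slack to the first requested element. Elements of one leaf lie in the same sets, so later leaves are unaffected. Their dual is thus the average of $y(X)$ over all orders within the leaves, and the bound transfers by convexity of the norm.

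## 3 Metrical Task Systems

Let $(M,d)$ be a finite metric space with initial state $s_0$. At time $t=1,\dots,T$, the algorithm sees a function $c_t:M\to[0,\infty]$ that is finite somewhere. It chooses a state $s_t$ and pays $d(s_{t-1},s_t)+c_t(s_t)$. Define

$$
(B^cw)(a)=\min_{b\in M}\{d(a,b)+c(b)+w(b)\},\qquad\|v\|_{\rm sp}=\max v-\min v.
$$

The dual program maximizes $w_0(s_0)$ subject to $w_T=0$ and $w_{t-1}\le B^{c_t}w_t$ for all $t$. The *exact* prediction is the optimal solution in which all these inequalities are equalities. A general prediction consists of real functions $\hat w_0,\dots,\hat w_T$ on $M$ with $\hat w_T=0$. Its error is

$$
\eta=\sum_{t=1}^T\|g_t\|_{\rm sp},\qquad\text{where }g_t=B^{c_t}\hat w_t-\hat w_{t-1}.
$$

### 3.1 Algorithm with Dual Predictions

> **Algorithm 3.** At time $t$, move to a state $s$ minimizing $d(s_{t-1},s)+c_t(s)+\hat w_t(s)$.

**Theorem 3.1.** *Algorithm 3 satisfies $\mathrm{ALG}\le\mathrm{OPT}+\eta$.*

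*Proof.* Every path $(s_t)$ satisfies

$$
d(s_{t-1},s_t)+c_t(s_t)\ \ge\ g_t(s_{t-1})+\hat w_{t-1}(s_{t-1})-\hat w_t(s_t),
$$

with equality for the path of the algorithm. So every path costs at least $\hat w_0(s_0)+\sum_tg_t(s_{t-1})$, again with equality for the algorithm. For any two paths, these sums differ by at most $\eta$. ∎

### 3.2 Stability of Dual Predictions

Suppose that $c$ and $c'$ are finite at the same states, and take the span of $c-c'$ over those states. (Otherwise that span is infinite.) If the terms of a minimum each change by an amount in $[\lambda,\mu]$, then so does the minimum. Hence

$$
\|B^cw-B^{c'}w'\|_{\rm sp}\le\|(c-c')+(w-w')\|_{\rm sp}.\tag{1}
$$

**Theorem 3.2.** *If $\hat w$ is exact for $\hat c_1,\dots,\hat c_T$, then $\eta\le\sum_t\|c_t-\hat c_t\|_{\rm sp}$.*

*Proof.* Here $g_t=B^{c_t}\hat w_t-B^{\hat c_t}\hat w_t$. Apply (1). ∎

## 4 Conclusion

For laminar set cover, usefulness, stability and the end-to-end guarantee all rest on Lemma 2.1, while learnability needs only bounded dual variables. The lemma also suggests a way to extend the theorem: look for other covering problems in which sets that can be paid for separately can be paid for together.

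## Appendix A: A Further Theoretical Result

This appendix justifies the correction in Section 1.1. It is not used in the proofs of the main theorems.

**Lemma A.1.** *For $n\ge2$ and $0<\epsilon\le n/8$, there is a laminar set system with $\beta=1$ on which the guarantee of Theorem 1.1(c), with $\delta=1/4$, requires at least $n^2/(128\epsilon^2)$ samples.*

*Proof.* Take the singletons at cost $1$ and $\mathcal U$ at cost $n$. Let $\gamma=2\epsilon/n\le1/4$. Under the distribution $\mathcal D_\pm$, let $X=\mathcal U$ with probability $\frac12\pm\gamma$, and let $X=\varnothing$ otherwise. The unique optimal duals of these two request sets are $\mathbf 1$ and $\mathbf 0$.

Under either distribution, one of these vectors has expected error $n/2-2\epsilon$. For any $\hat y$, the two expected errors sum to $\|\hat y-\mathbf 1\|_1+\|\hat y\|_1\ge n$. So no prediction is within $\epsilon$ of the best for both distributions. The laws of the $m$ samples under $\mathcal D_+$ and $\mathcal D_-$ must therefore be at total variation distance at least $1/2$.

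Their Kullback–Leibler divergence is $2m\gamma\ln\frac{1+2\gamma}{1-2\gamma}\le16m\gamma^2$. Pinsker's inequality $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$ now gives $m\ge1/(32\gamma^2)$. ∎

For $\epsilon=1$ and large $n$, this exceeds the $O(n\log n)$ bound stated in [CTT26, Theorem B.1].

## Appendix B: Remaining Laminar Set Cover Results

We use Hoeffding's inequality [Hoe63] in the following form. The mean of $m$ i.i.d. variables in $[0,H]$ exceeds its expectation by $\gamma$ or more with probability at most $\exp(-2m\gamma^2/H^2)$. The same bound holds for falling short by $\gamma$ or more.

Throughout, $X$ and the training samples are drawn independently from one distribution. The learners below run in time polynomial in the size of the set system and the number of samples.

### B.1 Learnability

Fix any choice $y(X)$ of optimal duals, such as that of Algorithm 2. Put $L(v)=\mathbb E_X\|v-y(X)\|_1$. We assume $\beta>0$, since otherwise all duals vanish.

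**Theorem B.1.** *Let $\hat y$ be a coordinatewise median of the duals of $m\ge2(n\beta/\epsilon)^2\ln(2n/\delta)$ samples. With probability at least $1-\delta$, we have $L(\hat y)\le\min_vL(v)+\epsilon$.*

*Proof.* Put $\gamma=\epsilon/(2n\beta)$. Fix a coordinate $e$, and let $Y=y_e(X)$ and $b=\hat y_e$. Both lie in $[0,\beta]$, and $Y$ takes finitely many values. We claim that, except with probability $2\exp(-2m\gamma^2)\le\delta/n$ over the samples,

$$
\Pr\nolimits_X[Y<b]\le\tfrac12+\gamma\qquad\text{and}\qquad\Pr\nolimits_X[Y>b]\le\tfrac12+\gamma.\tag{2}
$$

This is trivial for $\gamma\ge\frac12$. Otherwise, let $q$ be least with $\Pr[Y\le q]>\frac12+\gamma$. If the first inequality fails, then $b>q$. At least half of the samples then exceed $q$, although $\Pr[Y>q]<\frac12-\gamma$. By Hoeffding's inequality, this has probability at most $\exp(-2m\gamma^2)$. The second inequality is symmetric.

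Given (2), every $a\in[0,b]$ satisfies

$$
\mathbb E|b-Y|-\mathbb E|a-Y|\le(b-a)\big(\Pr[Y<b]-\Pr[Y\ge b]\big)\le2\gamma\beta=\epsilon/n.
$$

The case $a\in[b,\beta]$ is symmetric, and values outside $[0,\beta]$ are no better than the nearer endpoint. Take a union bound and sum over the $n$ coordinates. ∎

This proves Theorem 1.1(c).

### B.2 Culminating Result

The first part below is Theorem 1.1(d). The second gives a guarantee that holds with high probability over the training data.

**Theorem B.2.** *Run Algorithm 1 with $\alpha=1$ and $\hat y=y(X')$.*

1. *If $X'$ is a single sample, then $\mathbb E[\mathrm{ALG}]\le\mathbb E[\mathrm{OPT}]+\mathcal R\beta\operatorname{Var}(\sigma)$, where the expectation includes $X'$.*
2. *Let $X'$ consist of the elements present in at least half of $m\ge8\ln(n/\delta)$ samples. With probability at least $1-\delta$ over the samples, $\mathbb E[\mathrm{ALG}\mid X']\le\mathbb E[\mathrm{OPT}]+4\mathcal R\beta\operatorname{Var}(\sigma)$.*

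*Proof.* By Lemma 2.1, the Type 1 cost is at most $\|\hat y\|_1=\mathrm{OPT}(X')$. By Lemma 2.2, every element of $X'$ lies in a set of $\mathcal F$. So $A$ receives only elements of $X\setminus X'$, and each of these can be covered at cost at most $\beta$. For fixed $X$ and $X'$, this gives

$$
\mathbb E[\mathrm{ALG}]\le\mathrm{OPT}(X')+\mathcal R\beta\,|X\setminus X'|.\tag{3}
$$

(1) Take expectations in (3). We have $\mathbb E[\mathrm{OPT}(X')]=\mathbb E[\mathrm{OPT}(X)]$ and $\mathbb E|X\setminus X'|=\sum_ep_e(1-p_e)$.

(2) Since $\mathrm{OPT}(X')\le\mathrm{OPT}(X)+\beta|X'\setminus X|$, the right side of (3) is at most $\mathrm{OPT}(X)+\mathcal R\beta|X\Delta X'|$. By Hoeffding's inequality, except with probability $n\exp(-m/8)\le\delta$, the set $X'$ contains every $e$ with $p_e\ge\frac34$ and no $e$ with $p_e\le\frac14$. Then $q_e=\Pr_X[e\in X\Delta X']$ equals $p_e$ or $1-p_e$ and is at most $\frac34$. Hence $q_e\le4q_e(1-q_e)=4p_e(1-p_e)$. Sum over $e$. ∎

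## Appendix C: Remaining Results for MTS

### C.1 Learnability

Let $M$ have $n$ points and diameter $D>0$. Let $W$ be any class of sequences $(w_0,\dots,w_T)$ of $1$-Lipschitz functions on $M$. Each function $B^cw$ is a minimum of $1$-Lipschitz functions, and so is $1$-Lipschitz. In particular, $W$ may be chosen to contain all exact predictions. Write $\eta(w;c)$ for the error of $w$ on the instance $c=(c_1,\dots,c_T)$.

**Theorem C.1.** *Draw*

$$
m\ge200\,(DT/\epsilon)^2\big(2n\ln(1+10DT/\epsilon)+\ln(2T/\delta)\big)
$$

*i.i.d. instances. With probability at least $1-\delta$, every minimizer $\hat w\in W$ of the average error on these instances satisfies $\mathbb E_c[\eta(\hat w;c)]\le\inf_{w\in W}\mathbb E_c[\eta(w;c)]+\epsilon$.*

*Proof.* Adding a constant to $w_t$ does not change the error, so we may assume that $w_t\in[0,D]^M$ for all $t$. For $u,v\in[0,D]^M$, define

$$
\ell_t(u,v;c)=\|B^{c_t}v-u\|_{\rm sp}.
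$$

Then $\eta(w;c)=\sum_t\ell_t(w_{t-1},w_t;c)$. Also $\ell_t\in[0,2D]$, because $B^{c_t}v$ is $1$-Lipschitz.

Put $\gamma=\epsilon/(10T)$, and round the entries of $u$ and $v$ down to multiples of $\gamma$. By (1), this changes $\ell_t$ by at most $2\gamma$ on every instance. There are at most $(1+D/\gamma)^{2n}$ rounded pairs. By Hoeffding's inequality, the sample mean of $\ell_t$ is within $\gamma$ of its expectation for all rounded pairs and all $t$, except with probability

$$
2T\,(1+D/\gamma)^{2n}\exp\!\big(-m\gamma^2/(2D^2)\big)\le\delta.
$$

Outside this event, the deviation is at most $5\gamma$ for every pair $u,v$. Thus the sample mean of $\eta(w;\cdot)$ is within $5\gamma T=\epsilon/2$ of its expectation for every $w\in W$. Applying this to $\hat w$ and to an arbitrary competitor proves the theorem. ∎

Theorems 3.1, 3.2 and C.1 together prove Theorem 1.2.
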